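\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\Dfd}{D_{\mathrm{fd}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
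\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Goldie ranks for symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_c$ be the symplectic reflection algebra, at $t=1$, of a finite
group $\Gamma\subset Sp(V)$. By a theorem of Losev, a primitive ideal
of $H_c$ is given by a parabolic subgroup $P$ and a simple
finite-dimensional module $N$ for the algebra of $P$. We prove that the
Goldie rank of this ideal is $|\Gamma:P|\dim N$, for every $c$, when
$\Gamma$ is a complex reflection group or a wreath product $K\wr S_n$
with $K\subset SL_2(\bC)$. In the first case we also prove that the
Goldie field is a Weyl skew field, so that Joseph's form of the
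Gelfand-Kirillov conjecture holds for all rational Cherednik algebras.
The second case rests on a result valid for every $\Gamma$: the
characters of the simple finite-dimensional $H_c$-modules are part of a
$\bZ$-basis of the representation ring of $\Gamma$. This is proved by
translating $c$ to $0$ in positive characteristic.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{section intro}

Let $V$ be a finite-dimensional complex symplectic vector space, and
let $\Gamma\subset Sp(V)$ be a finite group. To a class function $c$ on
the symplectic reflections in $\Gamma$, Etingof and Ginzburg \cite{EG}
attach a filtered deformation $H=H_c(V,\Gamma)$ of $S(V)\rtimes\Gamma$,
the {\it symplectic reflection algebra}. (See Section
\ref{section setting}. Their second parameter $t$ is always $1$ here.)
Most of the literature concerns the following two families.
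\begin{enumerate}
\item[(A)] $\Gamma=W\subset GL(\frh)$ is a complex reflection group and
$V=\frh\oplus\frh^*$. Then $H$ is a {\it rational Cherednik algebra}.
\item[(B)] $\Gamma=K\wr S_n$ for a finite subgroup
$K\subset SL_2(\bC)$, and $V=(\bC^2)^n$.
\end{enumerate}
If $J$ is a primitive ideal of $H$, then $H/J$ is a prime noetherian
ring. By Goldie's theorem its ring of fractions has the form
\[
\Frac(H/J)\cong\Mat_r(\bD)
\]
for a skew field $\bD$. The integer $r=\rk(H/J)$ is the {\it Goldie
rank} of $J$, and $\bD$ is its {\it Goldie field}.

The determination of these two invariants is a classical problem for
the enveloping algebra of a semisimple Lie algebra $\frg$. Joseph
\cite{J} showed that Goldie ranks are the values of certain homogeneous
polynomials, which he computed up to scalars. A primitive ideal of
$U(\frg)$ comes from a simple finite-dimensional module over a finite
W-algebra, and Losev \cite{L1} proved that the Goldie rank is at most
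the dimension of that module. Premet \cite{P} proved that it divides
the dimension, that the two are equal for $\mathfrak{sl}_n$, and that
their ratio is unbounded in general. A sharper inequality, with a
conjecture on equality, is due to Losev and Panin \cite{LP}. Joseph
also conjectured, following Gelfand and Kirillov, that every Goldie
field of $U(\frg)$ is the skew field of fractions $\bD_d$ of a Weyl
algebra in $2d$ generators. This fails for $\mathfrak{sp}_{2n}$ with
$n\geq3$ (see \cite{P}).

The primitive ideals of $H$ have a parallel classification. A subgroup
$P\subset\Gamma$ is {\it parabolic} if it is the stabilizer of a
vector. Write $V=V^P\oplus V_P$ for the $P$-stable decomposition in
which $V^P$ is the space of fixed vectors, and put $H_P=H_c(V_P,P)$. A
{\it cuspidal pair} $(P,N)$ consists of a parabolic subgroup and a
simple finite-dimensional $H_P$-module. Building on Ginzburg's
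irreducibility theorem \cite{Gi}, Losev \cite{L2} constructed a
bijection
\[
(P,N)\mapsto J(P,N)
\]
from conjugacy classes of cuspidal pairs to primitive ideals. As far as
we know, the only general results on Goldie ranks and Goldie fields of
ideals of infinite codimension concern the zero ideal, for which $P=1$.
Gordon \cite{Go} showed that $\rk H=|\Gamma|$. In case (A), Eshmatov,
Futorny, Ovsienko and Schwarz \cite{EFOS} showed that the Goldie field
of $H$ is a Weyl skew field.

In this paper we solve the Goldie rank problem for both families. In
cases (A) and (B), for every parameter $c$ and every cuspidal pair, we
have (Theorems \ref{wreath} and \ref{cherednik})
\begin{equation}\label{rankintro}
\rk\bigl(H/J(P,N)\bigr)=|\Gamma:P|\,\dim N.
\end{equation}
In case (A) we determine the Goldie field as well, and find that the
analogue of Joseph's conjecture is true (Theorem \ref{cherednik}):
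\begin{equation}\label{fieldintro}
\Frac\bigl(H/J(P,N)\bigr)\cong\Mat_{|W:P|\dim N}(\bD_d),\qquad
d=\dim\frh^P.
\end{equation}
For the spherical subalgebra of $H$ the corresponding Goldie rank is
$\dim N^P$, so the completely prime primitive ideals of that algebra
are given by the pairs with $\dim N^P=1$ (Corollary \ref{spherical}).

In case (A) the invariant polynomials on $\frh$ can be inverted in $H$,
and we obtain \eqref{fieldintro} from the explicit formulas of
Bezrukavnikov and Etingof \cite{BE}. This method is not available in
case (B) when $K$ is not cyclic. There we use an index. Let $R(\Gamma)$
be the representation ring of $\Gamma$, and for a finite-dimensional
$H$-module $X$ put
\[
I(X)=X\otimes\textstyle\bigwedge^{\mathrm{even}}V
-X\otimes\bigwedge^{\mathrm{odd}}V\ \in R(\Gamma).
\]
The index computes the Euler characteristic of Ext groups (Lemma
\ref{euler}). It also determines a homogeneous polynomial whose value
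at $c$ is $\dim X$, and therefore it is nonzero if $X$ is (Proposition
\ref{polynomial}).

Losev \cite{L3} proved a translation principle for $H$: the derived
category of $H_c$ does not change when $c$ is moved by an element of a
certain lattice. We show that this persists, for all parameters at
once, in large characteristic $p$ (Proposition \ref{translation}).
There every parameter defined over $\bF_p$ is a translate of $0$.
Following Euler characteristics along the translation, we prove for
{\it every} finite group $\Gamma\subset Sp(V)$ that the classes of the
simple finite-dimensional $H$-modules are part of a $\bZ$-basis of
$R(\Gamma)$ (Theorem \ref{basis}). Their linear independence over $\bC$
is a consequence of the description of traces on $H$ by Konstein and
Tyutin \cite{KT}. What we need is their independence modulo every
prime. The idea that a parameter becomes integral modulo $p$ is
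familiar from \cite{BK} and \cite{BFG}, and Bezrukavnikov and Losev
\cite{BL} used reduction modulo $p$ to prove the independence of
characteristic cycles for quantized quiver varieties.

Theorem \ref{basis} is related to Goldie ranks as follows. For every
$\Gamma$, the right side of \eqref{rankintro} is an integer multiple
$z$ of the left side, and $z$ divides all the multiplicities in
$\Ind_P^\Gamma N$ (Proposition \ref{divisibility}). In case (B) these
multiplicities have no common factor, by Theorem \ref{basis} and
Gauss's lemma. Some hypothesis on $\Gamma$ is needed, since $z$ can be
$2$ (Example \ref{two}). Outside the two families we obtain only this
divisibility, and a sufficient condition for $z=1$ (Corollary
\ref{onto}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Setting}\label{section setting}

We identify $V$ with $V^*$ by the symplectic form $\omega$. An element
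$s\in\Gamma$ is a {\it symplectic reflection} if $1-s$ has rank two. In
that case let $\omega_s$ be the alternating form with kernel $V^s$
which agrees with $\omega$ on $\im(1-s)$. Let $\frc$ be the space of
class functions on the symplectic reflections. For $c\in\frc$, the
algebra $H=H_c(V,\Gamma)$ is the quotient of $T(V)\rtimes\Gamma$ by the
relations
\begin{equation}\label{relation}
[x,y]=\omega(x,y)+\sum_s c(s)\,\omega_s(x,y)\,s\qquad(x,y\in V).
\end{equation}
It is filtered, with $V$ in degree one, and $\gr H=S(V)\rtimes\Gamma$
(\cite{EG}, Theorem 1.3).

We recall the construction of primitive ideals in \cite{L2}. Let
$H_\hbar$ be the $\bC[\hbar]$-algebra obtained by multiplying the right
side of \eqref{relation} by $\hbar^2$. Then $H$ maps to
$H_\hbar[\hbar^{-1}]$ by $x\mapsto\hbar^{-1}x$. Fix $b\in V$ with
stabilizer $P$, and let $\widehat H$ be the completion of $H_\hbar$ at
$\hbar=0$ and the orbit $\Gamma b$. The same construction for $(V_P,P)$
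and for $(V^P,1)$, at the origin, gives algebras $\widehat H_P$ and
$\widehat\bA$. The ring $\widehat\bA$ is complete and local. Its graded
ring for the maximal ideal $\frm$ is a homogenized Weyl algebra. Hence
$\widehat\bA$ is a noetherian domain, and submodules of finitely
generated $\widehat\bA$-modules are $\frm$-adically closed.

For a $P$-module $X$, let $\Fun_P(\Gamma,X)$ be the space of maps
$f\colon\Gamma\to X$ with $f(hg)=hf(g)$ for $h\in P$. With $\Gamma$
acting by right translations, this is $\Ind_P^\Gamma X$. Put
$\widehat C=\widehat H_P\,\widehat\otimes_{\bC[[\hbar]]}\,\widehat\bA$.
By \cite{L2}, Theorem 1.2.1 and Section 2.5, there is an isomorphism of
topological $\bC[[\hbar]]$-algebras
\begin{equation}\label{theta}
\Theta\colon\widehat H\longrightarrow
\End_{\widehat C}\bigl(\Fun_P(\Gamma,\widehat C)\bigr)
\cong\Mat_{|\Gamma:P|}(\widehat C),
\end{equation}
under which $\Gamma$ acts by right translations modulo $\hbar$. In case
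(A) we take $b\in\frh$, and we take for $\Theta$ the isomorphism of
\cite{BE}, Theorem 3.2, whose formulas are recalled in \eqref{BE}.

Let $(P,N)$ be a cuspidal pair. Then $\widehat C$ acts on
$N\otimes\widehat\bA$, with $x\in V_P$ acting by $x\otimes\hbar$. So
$\widehat H$ acts continuously on
\begin{equation}\label{M}
M=\Fun_P(\Gamma,N\otimes\widehat\bA),
\end{equation}
which is a free right $\widehat\bA$-module of rank $|\Gamma:P|\dim N$.
The ideal $J(P,N)$ is the annihilator of $M[\hbar^{-1}]$ in $H$. It is
denoted by $(\Ann N)^\ddagger$ in \cite{L2}.

\begin{thm}[\cite{Gi}; \cite{L2}, Theorem 1.3.1]\label{classification}
The map $(P,N)\mapsto J(P,N)$ is a bijection from the
$\Gamma$-conjugacy classes of cuspidal pairs to the primitive ideals of
$H$. The associated variety of $H/J(P,N)$ is the image of $V^P$ in
$V/\Gamma$.
\end{thm}

For a noetherian algebra $A$, write $D^b(A)$ for the bounded derived
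category of finitely generated left modules. Equivalences of derived
categories are understood to be triangulated and linear over the ground
field.

\begin{thm}[\cite{L3}, Theorem 1.2]\label{losev}
There is a basis $\nu_1,\dots,\nu_m$ of $\frc$ such that $D^b(H_c)$ and
$D^b(H_{c+\nu_i})$ are equivalent for all $c\in\frc$ and all $i$.
\end{thm}

In \cite{L3} the parameter is moved by the Picard group of the smooth
locus of a $\mathbb Q$-factorial terminalization of $V/\Gamma$. The
image of this group spans $\frc$ (\cite{L3}, Section 2.2), and the
$\nu_i$ are chosen in it.

Finally we fix a finitely generated subring $B_0\subset\bC$. We require
that it contain $1/(2|\Gamma|)$, the $|\Gamma|$-th roots of unity and
the values of the $\nu_i$. We also require that the action of $\Gamma$
in a symplectic basis of $V$, and all irreducible representations of
$\Gamma$, be defined over $B_0$. If $B$ is a commutative $B_0$-algebra
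and $u\in B^m$, let $H_u(B)$ be the $B$-algebra defined by
\eqref{relation} with $c=\sum u_i\nu_i$. Then
$\gr H_u(B)=S(V_B)\rtimes\Gamma$. Indeed, for the polynomial ring
$B=B_0[u_1,\dots,u_m]$ the ordered monomials span $H_u(B)$, and they
are independent at every complex point. The general case follows by
base change. If $B=k$ is a field, we identify the Grothendieck ring of
$k\Gamma$ with $R(\Gamma)$. We write $\ch_\beta$ for the complex
character of $\beta\in R(\Gamma)$, and $\langle\ ,\ \rangle$ for the
usual inner product.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The index}\label{section index}

Let $k$ be a field which is a $B_0$-algebra, and let $H=H_u(k)$. Write
$\Dfd(H)\subset D^b(H)$ for the subcategory of complexes with
finite-dimensional cohomology. An object $X$ of $\Dfd(H)$ has a class
$[X]\in R(\Gamma)$, the alternating sum of its cohomology modules. Its
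{\it index} is
\begin{equation}\label{index}
I(X)=[X]\cdot\sum_i(-1)^i\bigl[\textstyle\bigwedge^iV\bigr],\qquad
\ch_{I(X)}(g)=\det(1-g)\ch_X(g).
\end{equation}
Call $g\in\Gamma$ {\it elliptic} if $V^g=0$. The eigenvalues of $g$ on
$V$ come in complex conjugate pairs. So $\det(1-g)$ is positive if $g$
is elliptic, and it is zero otherwise.

\begin{lem}\label{euler}
The algebra $H$ is noetherian of finite global dimension, and the
Grothendieck group of $D^b(H)$ is generated by the projective modules
$H\otimes_\Gamma\tau$, for $\tau$ an irreducible representation of
$\Gamma$. For $X\in D^b(H)$ and $Y\in\Dfd(H)$, put
$\chi(X,Y)=\sum_i(-1)^i\dim\Hom(X,Y[i])$. Then
\begin{equation}\label{eulerformula}
\begin{aligned}
\chi(H\otimes_\Gamma\tau,Y)&=\langle\tau,[Y]\rangle,\\
\chi(Y,Y)&=\langle I(Y),[Y]\rangle
=\frac1{|\Gamma|}\sum_{g\in\Gamma}\det(1-g)\,|\ch_Y(g)|^2.
\end{aligned}
\end{equation}
\end{lem}

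\begin{proof}
The algebra $H$ is noetherian because $\gr H$ is. Give a finitely
generated module $X$ a good filtration. By Hilbert's syzygy theorem,
$\gr X$ has a graded resolution of length at most $\dim V$ by sums of
modules $S(V)\otimes\tau$. It lifts, one step at a time, to a
resolution of $X$ by the corresponding sums of modules
$H\otimes_\Gamma\tau$ (see \cite{MR}, Section 7.6). This proves the
first sentence. The first formula is Frobenius reciprocity.

If $X$ is finite-dimensional, we may place it in filtration degree zero
and lift the Koszul resolution. The class of $X$ in the Grothendieck
group is therefore $H\otimes_\Gamma I(X)$. By additivity the same holds
for every object of $\Dfd(H)$, and the second formula follows from the
first.
\end{proof}

Notice that $Y\in D^b(H)$ lies in $\Dfd(H)$ if and only if
$\bigoplus_i\Hom(X,Y[i])$ is finite-dimensional for all $X$. An
equivalence between the derived categories of two algebras $H_u(k)$
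therefore preserves $\Dfd$ and $\chi$.

For the rest of this section $k=\bC$. The recursion in the next proof
is the one used in \cite{KT} to count traces.

\begin{prop}\label{polynomial}
There is an additive map $\beta\mapsto Q_\beta$ from $R(\Gamma)$ to the
homogeneous polynomials of degree $\frac12\dim V$ on $\frc$, such that
\[
\dim X=Q_{I(X)}(c)
\]
for every $c$ and every finite-dimensional $H_c$-module $X$. In
particular, if $X\neq0$, then $\langle I(X),[X]\rangle>0$.
\end{prop}

\begin{proof}
For each non-elliptic $g$, fix $x,y\in V^g$ with $\omega(x,y)=1$. Since
$g$ commutes with $x$, the element $g[x,y]=[x,gy]$ has trace zero on
$X$. By \eqref{relation},
\begin{equation}\label{recursion}
\ch_X(g)=-\sum_sc(s)\,\omega_s(x,y)\ch_X(gs).
\end{equation}
Suppose that $\omega_s(x,y)\neq0$. Then $V^g+V^s=V$. Taking orthogonal
complements gives $\im(1-g)\cap\im(1-s)=0$. If $gsv=v$, then
$(s-1)v=(g^{-1}-1)v$ lies in this intersection. Hence
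$V^{gs}=V^g\cap V^s$, which has dimension $\dim V^g-2$.

Start with $g=1$ and apply \eqref{recursion} $\frac12\dim V$ times. We
obtain $\dim X=\sum q_g(c)\ch_X(g)$. The sum is over the elliptic
elements, and the $q_g$ are homogeneous polynomials of degree
$\frac12\dim V$ which do not depend on $X$. By \eqref{index} we may
take $Q_\beta=\sum q_g\ch_\beta(g)/\det(1-g)$. If $X\ne0$, then $\ch_X$
is nonzero at some elliptic element, and the last assertion follows
from \eqref{eulerformula}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Translation in positive characteristic}\label{section translation}

A single equivalence from Theorem \ref{losev} can be reduced modulo
almost all primes. We will compose a number of translations which grows
with $p$, so we need a condition on $p$ that does not depend on the
parameter. Let $e_1,\dots,e_m$ be the standard basis vectors.

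\begin{prop}\label{translation}
There is a nonzero $f\in B_0$ with the following property. For every
homomorphism from $B_0[1/f]$ to an algebraically closed field $k$,
every $u\in k^m$ and every $i$, the categories $D^b(H_u(k))$ and
$D^b(H_{u+e_i}(k))$ are equivalent. In particular, if $k$ has
characteristic $p$ and $u\in\bF_p^m$, then $D^b(H_u(k))$ is equivalent
to $D^b(H_0(k))$.
\end{prop}

\begin{proof}
We may fix $i$. There are three steps.

{\it Step 1: bimodules.} Let $u\in\bC^m$, $A=H_u(\bC)$ and
$A'=H_{u+e_i}(\bC)$. By Theorem \ref{losev} and Rickard's theorem
(\cite{R}, Sections 3 and 4), there are a bounded complex $T$ of
$A$-$A'$-bimodules and a bounded complex $T'$ of $A'$-$A$-bimodules,
perfect on each side, such that
\[
T\otimes^L_{A'}T'\cong A,\qquad T'\otimes^L_AT\cong A'
\]
in the derived categories of bimodules. The algebras
$A\otimes A'^{\mathrm{op}}$, $A\otimes A^{\mathrm{op}}$, and so on,
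have associated graded algebra
$S(V\oplus V)\rtimes(\Gamma\times\Gamma)$. They are noetherian of
finite global dimension. So we may assume that the terms of $T$ and
$T'$ are finitely generated projective bimodules. The first isomorphism
is then represented by quasi-isomorphisms
\begin{equation}\label{roof}
A\longleftarrow E\longrightarrow T\otimes_{A'}T',
\end{equation}
where $E$ is a bounded complex of finitely generated projective
bimodules. The second is represented in the same way, and what follows
applies to it as well.

{\it Step 2: descent to a finitely generated ring.} These complexes and
maps are given by finitely many elements. They are therefore defined
over a finitely generated subring $B\subset\bC$ containing $B_0$ and
the coordinates of $u$. We indicate the forms over $B$ by a subscript.
We claim that the maps \eqref{roof} are quasi-isomorphisms over $B$,
after finitely many nonzero elements of $B$ have been inverted. We use
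two remarks.
\begin{enumerate}
\item[(i)] If $X$ is a finitely generated module over a $B$-algebra and
$X\otimes_B\bC=0$, then $X$ is killed by a nonzero element of $B$.
\item[(ii)] If $X$ is a finitely generated $A_B$-$A'_B$-bimodule and
$X\otimes_B\bC$ is finitely generated as a left module, then so is $X$
after an element of $B$ has been inverted.
\end{enumerate}
The first is clear. For the second, choose finitely many $x_j\in X$
which generate $X$ as a bimodule and $X\otimes_B\bC$ as a left module.
Let $X_0=\sum A_Bx_j$, so that $X/X_0$ is a torsion $B$-module. After
one inversion, $X_0$ contains the products $x_ja$ for $a$ in a finite
set of generators of $A'_B$. It is then a subbimodule, and $X_0=X$.

By (i), applied to the cohomology of the cone, we may assume that
$E_B\to A_B$ is a quasi-isomorphism. By (ii) we may assume that $T_B$
and $T'_B$ have finitely generated cohomology as left modules. As a
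complex of left modules, $T'_B$ is then quasi-isomorphic to a complex
of finitely generated free modules which is bounded above. Since the
terms of $T_B$ are projective on the right, each cohomology module of
$T_B\otimes_{A'_B}T'_B$ has a finite filtration by subquotients of
finite sums of cohomology modules of $T_B$. So it is a finitely
generated left $A_B$-module. Now (i) applies to the cone of the second
map in \eqref{roof}, and the claim is proved.

The cones are now bounded acyclic complexes of projective $B$-modules.
They stay acyclic under every base change $B\to k$. Thus $T_k$ and
$T'_k$ define inverse equivalences between the unbounded derived
categories of $A_k$ and $A'_k$. These preserve the compact objects,
which by Lemma \ref{euler} form $D^b(A_k)$ and $D^b(A'_k)$.

{\it Step 3: uniformity.} Let $Y$ be the affine $m$-space over $B_0$.
Every point of its generic fibre is the image of a point $u\in\bC^m$,
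because its residue field embeds in $\bC$ over $B_0$. Step 2 attaches
to $u$ a morphism $\operatorname{Spec}B\to Y$. By Chevalley's theorem
its image is a constructible set, and it contains the given point.
These sets, together with the zero sets of the nonzero elements of
$B_0$, cover $Y$. A cover of a noetherian scheme by constructible sets
has a finite subcover. So there is $f\neq0$ such that the images cover
the open set where $f$ is invertible.

A $k$-point of this open set lifts to a $k$-point of some
$\operatorname{Spec}B$, by the Nullstellensatz applied to the fibre.
Step 2 gives the required equivalence. For the last assertion, every
element of $\bF_p^m$ is a sum of vectors $e_i$.
\end{proof}

At the parameter $0$ the finite-dimensional modules are easy to
describe.

\begin{lem}\label{zero}
Fix a homomorphism $B_0\to\bF_p$, and let $k=\overline{\bF}_p$. There
is an $H_0(k)$-module $\Omega$ with the following properties.
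\begin{enumerate}
\item The modules $\Omega\otimes\tau$, for $\tau$ an irreducible
representation of $\Gamma$, are simple and pairwise non-isomorphic.
\item If $Y\in\Dfd(H_0(k))$ is indecomposable and $\chi(Y,Y)\neq0$,
then every composition factor of the cohomology of $Y$ is of the form
$\Omega\otimes\tau$.
\item For each prime $\ell\neq p$, multiplication by $[\Omega]$ is
injective on $R(\Gamma)/\ell R(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the choice of $B_0$, the prime $p$ is odd and
$p\equiv1\pmod{|\Gamma|}$. We have $H_0(k)=\bA\rtimes\Gamma$, where
$\bA$ is the Weyl algebra of $V_k$. The centre $Z$ of $\bA$ is the
polynomial ring on the $p$-th powers of a basis of $V_k$. The map
$x\mapsto x^p$ is additive on $V_k$, and the action of $\Gamma$ is
defined over $\bF_p$. So $\operatorname{Spec}Z$ is equivariantly
isomorphic to $V_k$.

The fibre $\overline\bA$ of $\bA$ at the origin is a matrix algebra
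$\End\Omega$, with $\dim\Omega=p^{\dim V/2}$. The projective action of
$\Gamma$ on $\Omega$ lifts to a linear one, since the obstruction is
killed by both $\dim\Omega$ and $|\Gamma|$. Then
$\overline\bA\rtimes\Gamma\cong\End\Omega\otimes k\Gamma$. The simple
modules supported at the origin are therefore exactly the
$\Omega\otimes\tau$. This proves (1).

There are no nonzero Ext groups between modules supported over
different points of $\operatorname{Spec}Z^\Gamma$. So the cohomology of
an indecomposable $Y$ is supported on a single orbit $\Gamma v$. The
generalized eigenspaces of $Z$ show that $[Y]$ is induced from
$\Gamma_v$. If $v\neq0$, then $\Gamma_v$ has no elliptic elements, and
$\chi(Y,Y)=0$ by \eqref{eulerformula}. This proves (2).

The $\Gamma$-module $\Omega\otimes\Omega^*=\overline\bA$ is isomorphic
to $S(V_k)/(x^p:x\in V_k)$. Its character at $g$ is the product of
$1+\zeta+\dots+\zeta^{p-1}$ over the eigenvalues $\zeta$ of $g$. Since
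$\zeta^p=\zeta$, this product is $p^{\dim V^g}$. So multiplication by
$[\Omega][\Omega^*]$ on $R(\Gamma)$ has determinant a power of $p$,
which proves (3).
\end{proof}

\begin{thm}\label{basis}
Let $\Gamma\subset Sp(V)$ be any finite group, and let $c\in\frc$. The
classes of the simple finite-dimensional $H_c$-modules are part of a
$\bZ$-basis of $R(\Gamma)$. In particular, the multiplicities of the
irreducible representations of $\Gamma$ in such a module have greatest
common divisor one.
\end{thm}

\begin{proof}
Let $N_1,\dots,N_q$ be pairwise non-isomorphic simple
finite-dimensional modules, and let $\ell$ be a prime. It is enough to
show that their classes are linearly independent in
$R(\Gamma)/\ell R(\Gamma)$.

Write $c=\sum u_i\nu_i$, and take $f$ from Proposition
\ref{translation}. Choose a finitely generated subring $B\subset\bC$
containing $B_0$, $1/f$, $1/\ell$ and the $u_i$, over which the $N_j$
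are defined. We use bases adapted to their decompositions under
$\Gamma$. By the density theorem we may enlarge $B$ so that $H_u(B)$
maps onto $\prod_j\End_B(N_{j,B})$. There is a homomorphism
$B\to\bF_p$ for some prime $p$, necessarily different from $\ell$: map
$B$ to a number field, and reduce at a large prime which splits
completely.

Put $k=\overline\bF_p$, and let $\bar u\in\bF_p^m$ be the image of $u$.
The reductions $\overline N_j$ are pairwise non-isomorphic simple
$H_{\bar u}(k)$-modules, and $[\overline N_j]=[N_j]$ in $R(\Gamma)$. By
Proposition \ref{translation} there is an equivalence
\[
\Phi\colon D^b(H_{\bar u}(k))\longrightarrow D^b(H_0(k)).
\]
The object $Y_j=\Phi(\overline N_j)$ is indecomposable and lies in
$\Dfd(H_0(k))$. By \eqref{eulerformula} and Proposition
\ref{polynomial},
\[
\chi(Y_j,Y_j)=\chi(\overline N_j,\overline N_j)
=\langle I(N_j),[N_j]\rangle>0.
\]
So Lemma \ref{zero}(2) applies to $Y_j$.

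Suppose now that $\sum a_j[N_j]\in\ell R(\Gamma)$, with $a_j\in\bZ$.
Consider $\xi=\sum a_j\overline N_j$ in the Grothendieck group of
$\Dfd(H_{\bar u}(k))$, which is free on the simple finite-dimensional
modules. By Lemma \ref{euler}, $\chi(X,\xi)$ is divisible by $\ell$ for
every $X\in D^b(H_{\bar u}(k))$. The same then holds for $\Phi\xi$.
Taking $X=H_0(k)\otimes_\Gamma\tau$, we see that the image of $\Phi\xi$
in $R(\Gamma)$ is divisible by $\ell$. On the other hand
$\Phi\xi=\sum b_\tau\,(\Omega\otimes\tau)$ for some integers $b_\tau$.
By Lemma \ref{zero}(3) they are all divisible by $\ell$. So $\Phi\xi$
is divisible by $\ell$ in the Grothendieck group of $\Dfd(H_0(k))$.
Hence $\xi$ is divisible by $\ell$, and so is every $a_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Goldie ranks and induced characters}\label{section ranks}

We return to the ground field $\bC$. The first assertion of the next
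proposition is the analogue of Premet's divisibility theorem \cite{P}.
Its proof is a form of the additivity principle of Joseph and Small
\cite{JS}.

\begin{prop}\label{divisibility}
Let $\Gamma\subset Sp(V)$ be any finite group, and let $J=J(P,N)$. Then
\[
z=\frac{|\Gamma:P|\dim N}{\rk(H/J)}
\]
is an integer. If $\epsilon\in\bC\Gamma$ is an idempotent, its rank as
a matrix in $\Frac(H/J)$ is $z^{-1}\dim(\epsilon\Ind_P^\Gamma N)$. In
particular $[\Ind_P^\Gamma N]\in zR(\Gamma)$.
\end{prop}

\begin{proof}
Put $n=|\Gamma:P|\dim N$ and $\bK=\Frac\widehat\bA$. With $M$ as in
\eqref{M}, the space $M_\bK=M\otimes_{\widehat\bA}\bK$ is a faithful
left $H/J$-module, and a right $\bK$-vector space of dimension $n$.

We first show that $M_\bK$ is a simple bimodule. Some term of the
filtration of $H_P$ maps onto $\End N$. So by \eqref{theta} the image
of $\widehat H$ in $\End_{\widehat\bA}M=\Mat_n(\widehat\bA)$ contains
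$\hbar^j\Mat_n(\widehat\bA)$ for some $j$. Let $U\neq0$ be a
subbimodule of $M_\bK$. Then $U\cap M$ is a nonzero right
$\widehat\bA$-submodule of $M$, and hence it is closed. It is stable
under $H_\hbar$, and so under $\widehat H$. It follows that $U=M_\bK$.

By the Ore condition, the vectors of $M_\bK$ which are killed by a
regular element of $H/J$ form a subbimodule. If it were all of $M_\bK$,
one regular element would kill a $\bK$-basis, contrary to faithfulness.
So it is zero. Regular elements therefore act injectively, and hence
bijectively, on $M_\bK$. We obtain a unital homomorphism
\[
\Mat_r(\bD)=\Frac(H/J)\longrightarrow\Mat_n(\bK).
\]
The $r$ diagonal matrix units are conjugate and have sum one. So each
has rank $n/r=z$ over $\bK$, and an idempotent of rank $j$ over $\bD$
has rank $jz$ over $\bK$.

Finally, $\epsilon M$ is a projective module over the local ring
$\widehat\bA$. It is free of rank $\dim\epsilon(M/M\frm)$, and
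$M/M\frm=\Ind_P^\Gamma N$ as a $\Gamma$-module. This gives the rank of
$\epsilon$. The last assertion is the case of primitive idempotents.
\end{proof}

\begin{cor}\label{onto}
If the restriction map $R(\Gamma)\to R(P)$ is surjective, then
\eqref{rankintro} holds for every cuspidal pair $(P,N)$.
\end{cor}

\begin{proof}
By Theorem \ref{basis} for $P$, some $\beta\in R(P)$ has
$\langle\beta,[N]\rangle=1$. Lift $\beta$ to $R(\Gamma)$. By Frobenius
reciprocity the lift has inner product one with $[\Ind_P^\Gamma N]$, so
$z=1$.
\end{proof}

For wreath products the restriction map is usually not surjective. We
use the multiplicative structure of induction instead.

\begin{thm}\label{wreath}
Let $K\subset SL_2(\bC)$ be finite, $\Gamma=K\wr S_n$ and
$V=(\bC^2)^n$. For every $c$ and every cuspidal pair $(P,N)$,
\[
\rk\bigl(H/J(P,N)\bigr)=|\Gamma:P|\dim N.
\]
\end{thm}

\begin{proof}
Write $\Gamma_j=K\wr S_j$. The group $K$ acts freely on
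$\bC^2\setminus\{0\}$. After conjugation we therefore have
\[
P=\Gamma_{n_0}\times S_{n_1}\times\dots\times S_{n_d},\qquad
n_0+n_1+\dots+n_d=n.
\]
The algebra $H_P$ is the tensor product of the symplectic reflection
algebras of the factors. So $N=N_0\boxtimes\dots\boxtimes N_d$ with
each $N_i$ simple.

Let $\ell$ be a prime. By Theorem \ref{basis}, no $[N_i]$ is divisible
by $\ell$. Put $\beta_0=[N_0]$, and for $i\geq1$ let
$\beta_i\in R(\Gamma_{n_i})$ be the class induced from $N_i$. Every
representation of $S_{n_i}$ extends to $\Gamma_{n_i}$. So by Frobenius
reciprocity no $\beta_i$ is divisible by $\ell$.

Under the induction product, $\bigoplus_jR(\Gamma_j)$ is a polynomial
ring over $\bZ$. It is the tensor product of copies of the ring of
symmetric functions indexed by the irreducible representations of $K$
(\cite{M}, Chapter I, Appendix B). Its reduction modulo $\ell$ is thus
a domain, and
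\[
[\Ind_P^\Gamma N]=\beta_0\beta_1\cdots\beta_d
\]
is not divisible by $\ell$. Since $\ell$ was arbitrary, Proposition
\ref{divisibility} gives $z=1$.
\end{proof}

\begin{ex}\label{two}
Here is a group, not generated by symplectic reflections, for which
$z=2$. Let $\Gamma=G(4,1,2)$ be the group of monomial matrices on
$U=\bC^2$ whose nonzero entries are fourth roots of unity. Let $P_0$ be
the group of diagonal matrices with entries $\pm1$. Then $\Gamma/P_0$
is dihedral of order eight. Let $P$ be the inverse image of its centre,
and let $U'$ be a faithful two-dimensional representation of
$\Gamma/P\cong(\bZ/2)^2$. Take $V=U\oplus U^*\oplus U'\oplus U'^*$. The
only symplectic reflections are the two in $P_0$, and we take $c=-1$.

Let $\bA$ be the Weyl algebra of $V^P=U'\oplus U'^*$. By
\eqref{relation}, sending $U\oplus U^*$ to zero defines a surjection
$H\to\bA\rtimes(\Gamma/P_0)$. Let $H/J$ be the factor of the target in
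which the central involution of $\Gamma/P_0$ equals $-1$. It is simple,
being a crossed product of $\bA$ by a group of outer automorphisms. By
Theorem \ref{classification}, $J=J(P,N)$ for some $N$. The group $P$
acts on $N$ by scalars, and it contains $-1\in GL(V_P)$. So $V_PN=0$
and $\dim N=1$. Thus $|\Gamma:P|\dim N=4$.

Let $\tau$ be the two-dimensional irreducible representation of
$\Gamma/P_0$. As in Lemma \ref{euler}, the module $\bA\otimes\tau$
generates the Grothendieck group of $H/J$. So it becomes simple over
$\Frac(H/J)$. Since $H/J$ is the sum of two copies of this module,
$\rk(H/J)=2$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Goldie fields of rational Cherednik algebras}\label{section fields}

In this section we are in case (A). The parabolic subgroups of $W$ are
the stabilizers of points of $\frh$, and by Steinberg's theorem they
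are reflection groups. Fix a cuspidal pair $(P,N)$, and write
$\frh=\frh^P\oplus\frh_P$. The normalizer $N_W(P)$ acts on $H_P$. Let
$G\subset N_W(P)$ be the stabilizer of the isomorphism class of $N$.
The group $\Xi=G/P$ acts faithfully on $\frh^P$. We need two facts
about $G$, both of which use the Shephard-Todd classification.

\begin{lem}\label{extension}
The action of $P$ on $N$ extends to an action of $G$ such that
$g(av)=g(a)g(v)$ for $a\in H_P$ and $v\in N$.
\end{lem}

\begin{proof}
The module $N$ is the simple quotient of a standard module
$\bC[\frh_P]\otimes\lambda$, where the irreducible representation
$\lambda$ of $P$ is the lowest weight of $N$. The class of $\lambda$ is
fixed by $G$. If $\lambda$ extends to $G$, then $G$ acts on the
standard module and on its simple quotient. We show that $\lambda$
extends to its full stabilizer $G_\lambda$ in the normalizer of $P$ in
$GL(\frh_P)$.

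Decompose $(\frh_P,P,\lambda)$ into triples $(U_i,P_i,\lambda_i)$ with
$P_i$ irreducible on $U_i$. Then $G_\lambda$ is a product of wreath
products $G_{\lambda_i}\wr S_{m_i}$, one for each isomorphism class of
triples. An extension of $\lambda_i$ to $G_{\lambda_i}$ gives an
extension of its tensor power to the wreath product. So we may assume
that $P$ is irreducible.

Extend $\lambda$ to $\bC^\times P$ by extending its character on the
cyclic group $P\cap\bC^\times$. This extension is fixed by $G_\lambda$,
because $\bC^\times$ is central. The obstruction to a further extension
lies in $H^2(G_\lambda/\bC^\times P,\bC^\times)$. The normalizers of
irreducible reflection groups are known (\cite{BMM}, Proposition 3.13;
\cite{LT}, Chapter 12). The group $N_{GL(\frh_P)}(P)/\bC^\times P$ is
cyclic, except that it is $S_3$ for $G(4,2,2)$ and $G(2,2,4)$, and
$PSL_2(\bF_3)$ for $G(3,3,3)$. The cohomology group vanishes when all
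Sylow subgroups are cyclic, so only $P=G(3,3,3)$ remains.

This group has ten irreducible representations. Six of them are $1$,
$\frh_P$, $\frh_P^*$ and their products with $\det$, and these extend
to $GL(\frh_P)$. The other four are the two-dimensional representations
of $P/Z(P)\cong\bF_3^2\rtimes\{\pm1\}$. They are indexed by the lines
in $\bF_3^2$. The stabilizer of each in $PSL_2(\bF_3)$ is cyclic of
order three, so the obstruction vanishes for them too.
\end{proof}

\begin{lem}\label{rational}
The field $\bC(\frh^P)^\Xi$ is purely transcendental over $\bC$.
\end{lem}

\begin{proof}
Let a finite group $\Delta$ act faithfully and linearly on a vector
space $U$. We use the following classical facts (see \cite{CS},
Sections 3 and 4). The quotient $U/\Delta$ is rational if $\Delta$ is
abelian, by Fischer's theorem. It is rational if $\dim U\leq3$, by the
theorems of L\"uroth and Castelnuovo. By the no-name lemma, it is then
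also rational if $U$ has a faithful subrepresentation of dimension at
most three.

It follows that $U/\Delta$ is rational whenever $\Delta$ embeds in
$S_4$ or in $\bZ/3\times S_3$. Indeed, each nonabelian subgroup of
$S_4$ has a unique minimal normal subgroup. So $U$ has a faithful
irreducible constituent, and its dimension is at most three. The only
other nonabelian case is $\Delta=\bZ/3\times S_3$. Then $U$ has a
two-dimensional irreducible constituent. If none of these is faithful,
they all have kernel $\bZ/3$. In that case some one-dimensional
constituent is nontrivial on $\bZ/3$, and its sum with a
two-dimensional one is faithful.

Suppose that $\Xi_0$ is a normal subgroup of $\Xi$ generated by
reflections. Then $U=\frh^P/\Xi_0$ is an affine space. Choosing a
stable space of basic invariants, we see that $\Delta=\Xi/\Xi_0$ acts
on it faithfully and linearly. So it is enough to find $\Xi_0$ such
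that $\Delta$ is abelian or embeds in $S_4$ or $\bZ/3\times S_3$.

The problem decomposes over the irreducible factors of $W$, so we may
assume that $W$ is irreducible. We may also assume that
$\dim\frh^P\geq4$. If $P=1$, take $\Xi_0=\Xi=W$. Assume now that
$P\neq1$.

Let $W=G(a,b,n)$, where $a=1$ is the case of the symmetric group. After
conjugation by $G(a,1,n)$,
\[
P=G(a,b,n_0)\times S_{n_1}\times\dots\times S_{n_d}.
\]
Here $\frh^P$ consists of the vectors in $\frh$ which vanish on the
first block of coordinates and are constant on each of the other $d$
blocks. Let $d_j$ be the number of these $d$ blocks of size $j$. Then
$\Xi\subset\prod_jG(a,1,d_j)$. Consider the elements of $W$ which
interchange two of the $d$ blocks of equal size, multiplying one by an
$a$-th root of unity and the other by its inverse. They normalize $P$
and act trivially on the first block. They fix $N$, because the
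Cherednik algebra of $S_j$ has at most one simple finite-dimensional
module (\cite{BEG}, Theorem 1.2). On $\frh^P$ they generate the
reflection group $\Xi_0=\prod_jG(a,a,d_j)$. This is normal in
$\prod_jG(a,1,d_j)$ with abelian quotient, so $\Delta$ is abelian.

Otherwise $W$ is exceptional of rank at least five. Let $\Xi_0$ be the
pointwise stabilizer of $\frh_P$ in $W$. It acts trivially on $H_P$,
and by Steinberg's theorem it embeds in $\Xi$ as a normal reflection
subgroup. Restriction to $\frh_P$ embeds $\Delta$ in
$N_{GL(\frh_P)}(P)/P$. If $W$ has type $E_6$, $E_7$ or $E_8$, then
$\Delta$ consists of automorphisms of the Dynkin diagram of $P$. This
diagram has at most four nodes, so $\Delta\subset S_4$.

If $W$ is $G_{33}$ or $G_{34}$, then $P$ has rank at most two. Its type
is $A_1$, $A_2$ or $A_1\times A_1$ (\cite{OT}, Appendix C). In the
first two cases the normalizer of $P$ in $GL(\frh_P)$ is
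$\bC^\times P$, and $\Delta$ is abelian. In the third, we use that $W$
preserves a root system in which proportional roots differ by sixth
roots of unity (\cite{LT}, Chapters 7 and 8). Thus $G$ acts on $\frh_P$
through $G(6,1,2)$, and $\Delta$ embeds in
$G(6,1,2)/P\cong\bZ/3\times S_3$.
\end{proof}

We now recall the formulas of \cite{BE}, Theorem 3.2. For a reflection
$s\in W$, let $\alpha_s\in\frh^*$ define its hyperplane. There are
constants $\kappa_s$, proportional to $c(s)$ and invariant under
conjugation, with the following property. If $X$ is a module for
$H_c(V,P)$ on which the $\alpha_s$ with $s\notin P$ act invertibly,
then $\Fun_P(W,X)$ is an $H$-module under
\begin{equation}\label{BE}
\begin{aligned}
(gf)(w)&=f(wg),\qquad (xf)(w)=w(x)f(w),\\
(yf)(w)&=w(y)f(w)+\sum_{s\notin P}\kappa_s
\langle\alpha_s,w(y)\rangle\,\alpha_s^{-1}\bigl(f(sw)-f(w)\bigr).
\end{aligned}
\end{equation}
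Here $g,w\in W$, $x\in\frh^*$ and $y\in\frh$. In \cite{BE} the
relations are verified in the completion of $H_c(V,P)$ at $b$. They
hold in the localization at these $\alpha_s$, since it embeds in the
completion.

Let $\frh^P_\circ\subset\frh^P$ be the open set where the $\alpha_s$
with $s\notin P$ are nonzero. We have
$H_c(V,P)=H_P\otimes\caD(\frh^P)$, where $\caD(\ )$ denotes
differential operators. Since $\frh_P^*$ acts nilpotently on $N$, we
may take $X=N\otimes\caD(\frh^P_\circ)$. Then $H$ acts by matrices with
entries in the simple ring $\caD(\frh^P_\circ)$. The action on
$M[\hbar^{-1}]$ in \eqref{M} is obtained by mapping this ring to
$\widehat\bA[\hbar^{-1}]$. So $J(P,N)$ is the kernel of this matrix
representation. The same localization, with the projective action of
$G$ on $N$, underlies the generalized KZ functors of Losev and
Shelley-Abrahamson \cite{LS}.

\begin{thm}\label{cherednik}
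Let $W\subset GL(\frh)$ be a complex reflection group. For every $c$
and every cuspidal pair $(P,N)$,
\[
\Frac\bigl(H/J(P,N)\bigr)\cong\Mat_n(\bD_d),\qquad
n=|W:P|\dim N,\quad d=\dim\frh^P.
\]
\end{thm}

\begin{proof}
Put $J=J(P,N)$, $F=\bC(\frh^P)$ and $F_0=F^\Xi$. Let $\caD$ and
$\caD_0$ be the rings of differential operators of these two fields.
Then $\caD_0=\caD^\Xi$ and $\caD=F\otimes_{F_0}\caD_0$.

{\it Step 1: a representation over $\caD_0$.} Let $X=N\otimes\caD$. By
Lemma \ref{extension}, $G$ acts diagonally on $X$. The formula
$(g\cdot f)(w)=gf(g^{-1}w)$ defines an action of $\Xi$ on
$\Fun_P(W,X)$. It commutes with the operators \eqref{BE}, and it is
semilinear for the right action of $\caD$. Its space of invariants is
\[
E=\Fun_G(W,X).
\]
This is an $H$-$\caD_0$-bimodule, which is free on the right of rank
$|W:G|\,|\Xi|\dim N=n$. By Galois descent,
$E\otimes_{F_0}F=\Fun_P(W,X)$. So the annihilator of $E$ in $H$ is $J$.

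Let $S$ be the set of elements of $\bC[\frh]^W$ which do not vanish
identically on $\frh^P$. They commute, and their adjoint action on $H$
is locally nilpotent, so $S$ is an Ore set. They act invertibly on $E$.
We obtain an embedding
\[
C=S^{-1}(H/J)\hookrightarrow\End_{\caD_0}E\cong\Mat_n(\caD_0).
\]
We will show that it is onto. The theorem then follows, because
$\Frac\caD_0\cong\bD_d$ by Lemma \ref{rational}.

{\it Step 2: restriction to the normalizer.} The ring
$S^{-1}\bC[\frh]$ is semilocal. Its maximal ideals correspond to the
subspaces $w^{-1}\frh^P$, for $w\in N_W(P)\backslash W$. The one given
by $w$ acts nilpotently on the functions in $E$ supported on $N_W(P)w$.
By the Chinese remainder theorem, $C$ contains the projection
$\epsilon$ onto the functions supported on $N_W(P)$. Moreover
$\epsilon C\epsilon$ contains the operators given by the local ring of
$\frh$ along $\frh^P$. These include the elements of $F$, and the
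$\alpha_s^{-1}$ for $s\notin P$.

For $a\in H_P\otimes\caD$, define an operator $\rho(a)$ on $\epsilon E$
by
\[
(\rho(a)f)(w)=w(a)f(w)\qquad(w\in N_W(P)).
\]
We have just seen that $\rho(a)\in\epsilon C\epsilon$ for $a\in\frh^*$
and for $a\in F$. Replacing $s$ by $wsw^{-1}$ in \eqref{BE}, we find
for $y\in\frh$ that
\[
\epsilon y\epsilon=\rho(y)+\sum_{s\notin P}\kappa_s
\langle\alpha_s,y\rangle\,\rho(\alpha_s)^{-1}\,\epsilon(s-1)\epsilon.
\]
So $\rho(y)\in\epsilon C\epsilon$. Also $\rho(g)=\epsilon g\epsilon$
for $g\in P$. Hence $\epsilon C\epsilon$ contains
$\rho(H_P\otimes\caD)$.

{\it Step 3: restriction to $G$.} For $w\in N_W(P)$, the functions
supported on $Gw$ form an $H_P$-module under $\rho$ which is a multiple
of the twist of $N$ by $w$. By the definition of $G$, different cosets
give non-isomorphic twists. By the density theorem, $C$ contains the
projection $\epsilon'$ onto the functions supported on $G$.

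Evaluation at $1$ identifies $\epsilon'E$ with $X$. The ring
$\epsilon'C\epsilon'$ contains $\End N\otimes\caD$ and the action of
$G$. So it contains the action of $\Xi$ on the factor $\caD$ alone. By
Galois theory, $F$ and $\Xi$ generate $\End_{F_0}F$. This supplies the
matrix units of $\End_{\caD_0}\caD$ for an $F_0$-basis of $F$ which
starts with $1$. Left multiplication by $\delta\in\caD_0$ has $\delta$
as its first diagonal entry. It follows that
$\epsilon'C\epsilon'=\End_{\caD_0}X$.

Finally, $E$ is the direct sum of the translates of $\epsilon'E$ under
$W$, and the image of $W$ lies in $C$. So $C=\End_{\caD_0}E$.
\end{proof}

Every primitive ideal of $H$ is the annihilator of a simple module in
category $\caO$ (see \cite{Gi}). The next corollary reads off the
cuspidal pair from such a module, by means of the restriction functor
$\Res^W_P$ of \cite{BE}. It also shows, without appeal to Theorem
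\ref{classification}, that Theorem \ref{cherednik} covers every
primitive ideal.

\begin{cor}\label{categoryO}
Let $L$ be a simple module in category $\caO$, and let $P$ be the
stabilizer of a general point $b$ of its support in $\frh$. Let $N$ be
a simple quotient of the nonzero finite-dimensional $H_P$-module
$\Res^W_PL$. Then $\Ann L=J(P,N)$. In particular
$\rk(H/\Ann L)=|W:P|\dim N$.
\end{cor}

\begin{proof}
Let $\widehat\caO_b$ be the completed local ring of $\frh^P$ at $b$. By
the definition of the restriction functor (\cite{BE}, Section 3), the
completion of $L$ at $Wb$ is
$\Fun_P(W,\Res^W_PL\otimes\widehat\caO_b)$. So the simple module $L$
embeds in $\Fun_P(W,N\otimes\widehat\caO_b)$. This module is killed by
$J(P,N)$, and the elements of $S$ act on it injectively. Thus $\Ann L$
contains $J(P,N)$ and does not meet $S$. The ring
$S^{-1}(H/J(P,N))=\Mat_n(\caD_0)$ is simple. So every nonzero ideal of
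the noetherian ring $H/J(P,N)$ meets $S$, and $\Ann L=J(P,N)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Goldie rank polynomials and spherical algebras}\label{section examples}

Assume that we are in case (A) or (B). Write $\Dim$ for
Gelfand-Kirillov dimension, so that $\Dim(H/J(P,N))=\dim V^P$.
Combining \eqref{rankintro} with Proposition \ref{polynomial} for $P$,
we get a counterpart of Joseph's polynomials.

\begin{cor}\label{goldiepoly}
The Goldie rank of $J=J(P,N)$ is the value at $c|_P$ of the polynomial
$|\Gamma:P|\,Q_{I(N)}$. This polynomial is homogeneous of degree
$\frac12(\Dim H-\Dim(H/J))$, and it depends on $N$ only through the
index $I(N)\in R(P)$. \qed
\end{cor}

Let $e\in\bC\Gamma$ be the averaging idempotent. The primitive ideals
of the {\it spherical algebra} $eHe$ are the ideals $eJe$, for $J$ a
primitive ideal of $H$ which does not contain $e$.

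\begin{cor}\label{spherical}
The ideal $J=J(P,N)$ contains $e$ if and only if $N^P=0$. Otherwise
\[
\rk(eHe/eJe)=\dim N^P.
\]
In particular, $eJe$ is completely prime if and only if $\dim N^P=1$.
\end{cor}

\begin{proof}
The ring of fractions of $e(H/J)e$ is $e\Frac(H/J)e$. Since $z=1$,
Proposition \ref{divisibility} shows that the rank of $e$ is
$\dim(\Ind_P^\Gamma N)^\Gamma=\dim N^P$. A prime noetherian ring is a
domain exactly when its Goldie rank is one.
\end{proof}

\begin{ex}
Let $W=S_n$, acting on its reflection representation. Normalize the
parameter as in \cite{BEG}, and take $c=a/b$ with $a,b$ coprime
positive integers and $b\geq2$. By \cite{BEG}, the algebra of $S_i$
with $i\geq2$ has a nonzero finite-dimensional module only for $i=b$.
There is then one simple finite-dimensional module $L$, and
\[
\dim L=a^{b-1},\qquad \dim L^{S_b}=\frac1{a+b}\binom{a+b}{b}.
\]
So the primitive ideals are $J_j=J(S_b^{\,j},L^{\boxtimes j})$ for
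$0\leq j\leq n/b$. We obtain
\[
\rk(H/J_j)=n!\left(\frac{(bc)^{b-1}}{b!}\right)^{j},\qquad
\rk(eHe/eJ_je)=\left(\frac1{a+b}\binom{a+b}{b}\right)^{j}.
\]
The Goldie field is $\bD_{n-1-j(b-1)}$. For $j\geq1$ the ideal $eJ_je$
is completely prime exactly when $a=1$.
\end{ex}

\begin{ex}
Let $\Gamma=K\wr S_n$ with $K\neq1$, and let $P$ be the first factor
$K$. Write $\tau_0=1,\tau_1,\dots$ for the irreducible representations
of $K$. By \cite{CH}, Section 7, a simple finite-dimensional
$H_P$-module has the form $N=\bigoplus\tau_i^{\oplus\alpha_i}$, where
$\alpha$ is a positive real root of the affine Dynkin diagram of $K$.
The Goldie rank of $J=J(P,N)$ is
\[
n!\,|K|^{n-1}\sum_i\alpha_i\dim\tau_i.
\]
If $\alpha_0\neq0$, the Goldie rank of $eJe$ is $\alpha_0$, for every
$n$.
\end{ex}

\end{document}
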